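# Fluctuation-Dissipation Relation and Fourier's Law for Anharmonic Quantum Chains in Nonequilibrium Steady State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiang and Hu showed that the fluctuation-dissipation relation (FDR) of two harmonic oscillators between unequal baths acquires a bias term, whose weighted frequency integral is the heat current. We treat an anharmonic quantum chain of any length $N$, with a private thermal field at each site. The anharmonicity obeys one explicit bound that involves neither $N$ nor the temperatures. For an arbitrary temperature profile we prove that the squared norms of the bias, the heat current and the temperature gradient are each comparable to the entropy production, uniformly in $N$. We then invert the relation of Hsiang and Hu: up to second order in gradients, the bias at each frequency is the local heat current times an equilibrium kernel. When the interior baths exchange no net heat with the chain, the error in the bulk is $O(N^{-2})$. In that setting we also prove Fourier's law, with strictly positive conductivity, for any two positive end temperatures. No Markov or weak-damping approximation is made.

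## I. Introduction

A quantum system that has equilibrated with a thermal field obeys a fluctuation-dissipation relation (FDR): its noise kernel is $\coth(\omega/2T)$ times the imaginary part of its retarded Green's function. In a nonequilibrium steady state (NESS) this fails. For two coupled harmonic oscillators with private baths at temperatures $T_1,T_2$, Hsiang and Hu [1] obtained

$$
\widetilde G_{H,xy}(\omega)=\coth\frac{\omega}{2T_x}\,\big(\operatorname{Im}\widetilde G_R\big)_{xy}(\omega)+B_{xy}(\omega). \tag{1.1}
$$

They computed the bias $B$ and expressed the heat current as a frequency integral of it.

Their calculation relies on linearity, and it leads only from the bias to the current. Here we ask whether the current controls, or even determines, the whole function $B_{xy}(\omega)$ in an interacting system of macroscopic size. If it does, (1.1) becomes a closed relation between noise, response and heat flow.

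### A. Oscillator chains with private baths

#### 1. Difference from FDR sum rules and inequalities

The Harada–Sasa equality and its quantum extension [2] fix one frequency integral of the FDR violation. Cugliandolo, Dean and Kurchan [3] bounded the violation from above by entropy production for classical Langevin dynamics. Gu [4] recently gave spectral upper bounds for Markov jump processes, with constants involving the smallest stationary probability. Related frequency-domain results for Markovian systems are in [5].

Our bounds are two-sided, hold for non-Markovian quantum dynamics, and are uniform in the system size. They require a lower bound on entropy production. Even its strict positivity is a delicate matter in quantum systems, known for particular models and for generic perturbations [6].

#### 2. Difference from earlier work on anharmonicity and self-consistent baths

Maassen [7] proved return to equilibrium for a quantum oscillator with a weak potential that is the Fourier transform of a measure. We use his class of potentials. Reference [8] derives a nonperturbative FDR for one anharmonic oscillator in one bath, given that it equilibrates. Reference [9] treats the anharmonic NESS to first order in the nonlinearity.

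Interior baths tuned to exchange no net heat were introduced in [10]. Fourier's law for this model was proved for classical harmonic crystals in [11]. The quantum harmonic chain was treated in linear response [12], and numerically beyond it [13].

For classical anharmonic crystals there are perturbative calculations [14] and the theorems of Bonetto, Lebowitz, Lukkarinen and Olla [15]. The latter give existence of a self-consistent profile and an upper bound on the linear-response conductivity. They leave open uniqueness at a fixed temperature difference and convergence of the conductivity. We know of no published proof of Fourier's law for the anharmonic quantum model.

### B. Main results: a closed FDR in NESS

Under condition (2.5) below we prove three statements.

1. The squared norms of the bias, the current and the temperature gradient are comparable to the entropy production. This holds for every $N$ and however rough the profile is (Theorem 1).
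2. To first order in gradients, the bias is the local heat current times a kernel belonging to the infinite chain in equilibrium (Theorem 2).
3. With self-consistent interior baths and large $N$, the profile is unique within any prescribed temperature window and obeys Fourier's law. The closed FDR then holds in the bulk with error $O(N^{-2})$ (Theorem 3).

Section II constructs the steady state and shows that it depends locally on the temperatures. Section III proves Theorem 1, which contains the main new step. Section IV derives Theorems 2 and 3, and Sec. V discusses their scope.

## II. Relaxation and locality in the anharmonic chain

### A. The model

With $\hbar=k_B=1$, unit masses and $\omega_0,\sigma>0$, let

$$
H=\sum_{x=1}^N\Big[\frac{p_x^2}{2}+\frac{\omega_0^2+\Gamma(0)}{2}q_x^2+V(q_x)-q_x\phi_x+H_x\Big]+\frac\sigma2\sum_{x=1}^{N-1}(q_{x+1}-q_x)^2 . \tag{2.1}
$$

Here $H_x$ is the Hamiltonian of a massless scalar field and $\phi_x$ is that field smeared with a Gaussian. The spectral density is $I(\omega)=2\gamma\omega e^{-\omega^2/\Lambda^2}$, with $\gamma,\Lambda>0$. The term $\Gamma(0)$ is the frequency counterterm.

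Initially the baths are independent and thermal at temperatures $T_x$, and the chain is in any state with finite second moments. The freely evolving $\phi_x$, written $\xi_x(t)$, has two-point function and commutator

$$
w_{T_x}(t)=\int_{-\infty}^{\infty}\frac{d\omega}{\pi}\frac{I(\omega)e^{-i\omega t}}{1-e^{-\omega/T_x}},\qquad
\chi(t)=i[\xi_x(t),\xi_x(0)]=-\dot\Gamma(t), \tag{2.2}
$$

where $\Gamma(t)=2\gamma\Lambda\pi^{-1/2}e^{-\Lambda^2t^2/4}$. We write $\widetilde f(\omega)=\int dt\,f(t)e^{i\omega t}$.

All temperatures lie in an arbitrary fixed window $[T_-,T_+]\subset(0,\infty)$. There $w_T(t)$ decays exponentially and has bounded $T$-derivatives. The positive constants $a,c,C$ may change from line to line. They depend on the model and the window, but never on $N$ or on the profile.

Eliminating the fields gives $\phi_x(t)=\xi_x(t)+\int_0^tds\,\chi(t-s)q_x(s)$, and hence

$$
\begin{aligned}
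q(t)&=q^0(t)-\int_0^t ds\,G(t-s)V'(q(s)),\\
q^0(t)&=\dot G(t)q(0)+G(t)p(0)+\int_0^tds\,G(t-s)\xi(s).
\end{aligned}\tag{2.3}
$$

The harmonic Green's function solves $\ddot G+(\Omega^2+\Gamma(0))G=\int_0^tds\,\chi(t-s)G(s)$ with $G(0)=0$ and $\dot G(0)=1$. Here $\Omega^2$ is the force matrix of the pinning and the springs.

On the infinite chain, $G^\infty_r(t)$ has the space-time transform

$$
\big[\omega_0^2+2\sigma(1-\cos k)-z^2-iz\Gamma_+(z)\big]^{-1},\qquad \Gamma_+(z)=\int_0^\infty dt\,\Gamma(t)e^{izt}. \tag{2.4}
$$

The bracket is positive at $z=0$ and has imaginary part $-I(z)$ for real $z$. For $\operatorname{Im}z>0$, its quotient by $-iz$ has positive real part. Thus (2.4) is analytic and $O((1+|z|)^{-2})$ for $|\operatorname{Im}k|\le a$ and $\operatorname{Im}z\ge-a$. It follows that $G^\infty$ decays exponentially in $r$ and $t$. By its equation of motion, so do its first two time derivatives.

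We assume that $V(q)=\int e^{ikq}\mu(dk)$ is real, that $|\mu|$ has finite moments of all orders, and that

$$
LM<1,\qquad L=\int k^2|\mu|(dk),\qquad M=\sum_r\int_0^\infty dt\,|G^\infty_r(t)|. \tag{2.5}
$$

For the finite chain, $G_{xy}$ is the sum of $G^\infty_{x-y'}$ over the mirror images $y'$ of $y$, and $|x-y'|\ge|x-y|$. Hence there are $\alpha>0$ and $\vartheta<1$, independent of $N$, such that

$$
|\partial_t^nG_{xy}(t)|\le Ce^{-2\alpha(|x-y|+t)}\ \ (n\le2),\qquad
L\sum_y\int_0^\infty dt\,e^{\alpha(|x-y|+t)}|G_{xy}(t)|\le\vartheta . \tag{2.6}
$$

Condition (2.5) allows substantial anharmonicity. Let $G_1$ be the Green's function of one damped oscillator of squared frequency $\omega_0^2+2\sigma$. Expanding in the hopping gives $M\le\|G_1\|_1/(1-2\sigma\|G_1\|_1)$ whenever the denominator is positive.

As $\Lambda\to\infty$, the kernel $\Gamma/2\gamma$ on $t>0$ is an approximate identity, so $G_1$ converges in $L^1$ to its memoryless form. If $\gamma^2\ge\omega_0^2+2\sigma$, that limit is nonnegative with integral $(\omega_0^2+2\sigma)^{-1}$, and so $\limsup M\le\omega_0^{-2}$. For $V=\lambda\cos q$ and a large enough cutoff, (2.5) then covers any $|\lambda|<\omega_0^2$. This is the entire range in which the on-site potential is uniformly convex.

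### B. The steady state and its bias

For self-adjoint $q$ and bounded self-adjoint $v$, Dyson's expansion of $e^{ik(q+v)}$ shows that the $n$th derivative of $v\mapsto V'(q+v)$ has norm at most $\int|k|^{n+1}|\mu|(dk)$. Equation (2.3) is therefore a contraction, in operator norm, for the bounded difference $v=q-q^0$. So is its stationary version

$$
q(t)=\int_{-\infty}^tds\,G(t-s)\big[\xi(s)-V'(q(s))\big], \tag{2.7}
$$

on the finite or the infinite chain.

Truncating $\mu$ to compact support and stopping the iteration after finitely many steps changes $v$ arbitrarily little in norm, uniformly in $x$, $t$ and $N$. By Dyson's expansion, each such *approximant* is an absolutely convergent integral of products of Weyl operators $e^{ikq^0_y(s)}$.

The expectation of each product tends to its stationary value at late times, because the coefficients of $q(0)$ and $p(0)$ decay. The unbounded factors $q^0$ in a two-point function can be replaced by $\epsilon^{-1}\sin(\epsilon q^0)$, with uniformly small mean-square error at late times, and likewise for $\dot q^0$. Dominated convergence now shows that the two-point functions of $q$ and $p$ tend to those of (2.7), whatever the initial state of the chain. The same argument applies to products of Weyl operators of $q$ and $\xi$. This defines the NESS.

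In this state put

$$
W_{xy}(t)=\langle q_x(t)q_y(0)\rangle-\langle q_x\rangle\langle q_y\rangle,\quad
G_H=\operatorname{Re}W,\quad G_{R,xy}(t)=i\theta(t)\langle[q_x(t),q_y(0)]\rangle .
$$

By $\operatorname{Im}\widetilde G_R$ we mean the Hermitian matrix $(\widetilde G_R-\widetilde G_R^\dagger)/2i$, which is half the transform of the mean commutator. Equation (1.1) defines $B$. To remove a possible pole at $\omega=0$ we use

$$
b_{xy}(\omega)=\tanh\frac{\omega}{2T_x}\,B_{xy}(\omega). \tag{2.8}
$$

For $V=0$ and $F_x=\coth(\omega/2T_x)$, one finds $B_{xy}=I\sum_z(F_z-F_x)\widetilde G_{xz}\widetilde G_{yz}^{\,*}$. At $N=2$ this is the bias of [1].

If all temperatures are equal, the free fields are in a Kubo–Martin–Schwinger (KMS) state. The solution of (2.7) is covariant under their time translations, and is a linear field plus a bounded element of their von Neumann algebra. The KMS condition then gives $b=0$.

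The temperature gradient, the heat current from $x$ to $x+1$, and the entropy production are

$$
g_x=T_{x+1}-T_x,\qquad j_x=\sigma\langle q_xp_{x+1}\rangle=\sigma\dot W_{x+1,x}(0),\qquad
\Pi=-\sum_{x<N}\frac{j_xg_x}{T_xT_{x+1}} . \tag{2.9}
$$

Indeed, the $x$th square bracket in (2.1) changes at the late-time mean rate $j_{x-1}-j_x$, with $j_0=j_N=0$. All its terms other than $H_x$ have bounded means. Thus $\Pi$ is the asymptotic growth rate of $\sum_x\langle H_x\rangle/T_x$.

### C. Local dependence on forces and temperatures

Write $X=(x,t)$, $Y=(y,s)$ and $|X-Y|=|x-y|+|t-s|$. Let $D_Y$ be the derivative with respect to a c-number force added to $\xi_y(s)$.

We also need an ordered second derivative. Let $D_{Y<Y'}A$ be the $(1,3)$ entry of $A[\xi+\delta_YE_{12}+\delta_{Y'}E_{23}]$, where the $E_{ij}$ are $3\times3$ matrix units and the expansion in them terminates. It obeys the second-order chain and product rules, keeping only the terms in which $D_Y$ acts to the left of $D_{Y'}$.

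**Lemma 1.** *The solutions of (2.3) and (2.7), and their approximants, satisfy*

$$
\|D_{Y_1}\cdots D_{Y_n}q(X)\|\le C_n\,e^{-\alpha\max_i|X-Y_i|},\qquad n\ge1. \tag{2.10}
$$

*The same holds for $p(X)$, and the bound for $n=2$ holds for $D_{Y<Y'}$.*

*Proof.* Let $c_n$ be the supremum of the left side times $e^{\alpha\max_i|X-Y_i|}$, and differentiate one step of the iteration. By (2.6), the term containing the $n$th derivative of $q$ contributes at most $\vartheta c_n$. For $n=1$ the only other term is $G$.

For $n>1$ the other terms are products of lower derivatives over partitions of $\{Y_i\}$. The maximum distance is at most the sum of the maxima over the blocks, so these terms contribute a polynomial in $c_1,\dots,c_{n-1}$. Induction on $n$ bounds all iterates, and the fixed point of this smooth contraction. The ordered derivative is treated identically. Finally, $p$ is obtained by differentiating (2.3) or (2.7) in $t$. ∎

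Let $\partial_z=\partial/\partial T_z$, and let $d_x$ be the distance from $x$ to the nearer end of the chain.

**Lemma 2.** *The function $W$ is smooth in the temperatures, and for each $n\ge0$*

$$
|\partial_{z_1}\cdots\partial_{z_n}W_{xy}(t)|\le C\exp\Big[-a\Big(|t|+|y-x|+\sum_i|z_i-x|\Big)\Big]. \tag{2.11}
$$

*The difference between $W$ and its counterpart on the infinite chain, with the profile extended arbitrarily, obeys (2.11) with an extra factor $e^{-ad_x}$. Both statements also hold for $\dot W$.*

*Proof.* For a centered Gaussian quantum field with two-point function $w$,

$$
\big\langle e^{i\xi(f_1)}\cdots e^{i\xi(f_m)}\big\rangle=\exp\Big[-\tfrac12\sum_iw(f_i,f_i)-\sum_{i<l}w(f_i,f_l)\Big].
$$

Along a family $w_r$ this gives an ordered form of the Gaussian interpolation formula,

$$
\frac{d}{dr}\langle A\rangle_r=\int dY\,dY'\;\partial_rw_r(Y,Y')\,\langle D_{Y<Y'}A\rangle_r , \tag{2.12}
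$$

where $\int dY$ includes the sum over sites. It holds term by term for the approximants, also with additional linear factors. We use it in three ways, each time with Lemma 1 and the uniform bound on second moments.

(i) *Temperature derivatives.* Take $r=T_z$. The kernel $\partial_rw$ is bounded, symmetric and supported at site $z$, so $D_{Y<Y'}$ can be replaced by $\frac12D_YD_{Y'}$. Iterating bounds the left side of (2.11) by $C\exp[-a\sum_i\operatorname{dist}(z_i,\{x,y\})]$.

(ii) *Clustering.* Drive the two factors of $q(X)q(X')$ by $\xi$ and by $r\xi+\sqrt{1-r^2}\,\xi'$ respectively, where $\xi'$ is an independent copy. Only the cross-correlation depends on $r$. Integrating over $0\le r\le1$ gives

$$
|W_{xy}(t)|\le C\sum_z\int ds\,ds'\,|w_{T_z}(s-s')|\,e^{-\alpha(|x-z|+|t-s|+|y-z|+|s'|)}\le Ce^{-a(|t|+|x-y|)} .
$$

(iii) *The boundary.* The finite-chain solution is the infinite-chain solution driven by the mirror extension of the noise. Interpolate linearly between its two-point function and that of independent baths. Their difference is bounded, and vanishes when both sites lie in $[1,N]$. The two versions of $W$ therefore differ by at most $Ce^{-a\min(d_x,d_y)}$.

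These bounds are uniform over the approximants and pass to the limit. On a fixed interval one has $\|f'\|_\infty\le C(\|f\|_\infty+\|f\|_\infty^{1/2}\|f''\|_\infty^{1/2})$. Since (i) bounds derivatives of every order, repeated use of this inequality transfers the decay in (ii) and (iii) to the temperature derivatives, with a smaller $a$. Taking geometric means of the bounds finishes the proof for $W$. For $\dot W$, replace the first $q$ by $p$. ∎

Consequently $j_x$ obeys the corresponding spatial bounds. So does $b_{xy}$, in the norms of both $L^\infty(d\omega)$ and $L^2(d\omega)$.

## III. Bias and entropy production in NESS

Let $\|g\|$ and $\|j\|$ be Euclidean norms, and let $\|b\|^2=\sum_{x,y}\int d\omega\,|b_{xy}(\omega)|^2$.

**Theorem 1.** *For every $N\ge2$ and every profile in the window, each of $\Pi$, $\|j\|^2$ and $\|b\|^2$ lies between $c\|g\|^2$ and $C\|g\|^2$.*

The essential inequality is $\Pi\ge c\|g\|^2$, and its physical origin is as follows. The noise arriving from bath $x$ obeys an FDR at $T_x$ with any other operator. If no entropy were produced, the radiation leaving into bath $x+1$ would likewise obey an FDR at $T_{x+1}$. The correlation between these two fields cannot obey both relations unless it vanishes, and the spring prevents it from vanishing. We now make each part quantitative.

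### A. The response across a bond

By Kubo's formula, $R_x(t)\equiv G_{R,x+1,x}(t)=\langle D_{(x,0)}q_{x+1}(t)\rangle$. For small $t>0$,

$$
G(t)=t-(\Omega^2+\Gamma(0))t^3/6+O(t^5)
$$

in the maximum-row-sum norm. Differentiating (2.7) gives first $\sup_z\|D_{(x,0)}q_z(t)\|=O(t)$, and then

$$
\|D_{(x,0)}q_{x+1}(t)-G_{x+1,x}(t)\|\le Ct^2\sup_{s\le t}\|D_{(x,0)}q_{x+1}(s)\|+Ct^5 .
$$

Hence $R_x(t)=\sigma t^3/6+O(t^5)$, uniformly in $x$, $N$ and the profile. There is thus a fixed bump function $\psi_0$, supported at small positive times, with $\int\psi_0R_x\ge3$.

Both $R_x(t)$ and $i\langle[q_{x+1}(t),q_x(0)]\rangle$ are uniformly bounded in $L^2(dt)$, and they agree for $t>0$. Call a real function *admissible* if its Fourier transform is smooth and has compact support away from zero. Admissible functions are dense in real $L^2$. Approximating $\psi_0$, we obtain one fixed admissible $\psi_1$ with

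$$
\int dt\,\psi_1(t)R_x(t)\ge2,\qquad \int dt\,\psi_1(t)\,i\langle[q_{x+1}(t),q_x(0)]\rangle\ge2 . \tag{3.1}
$$

### B. An entropy inequality for thermal modes

The next lemma is a bosonic transportation-cost inequality. Its proof adapts Herbst's argument and the methods of [17]. We use one published result, the linear entropy power inequality [16]: if independent multimode states $\rho_1,\rho_2$ of finite energy are mixed on a beam splitter of transmissivity $\eta$, the output entropy is at least $\eta S(\rho_1)+(1-\eta)S(\rho_2)$.

**Lemma 3.** *Let $\rho'\propto e^{-\mathcal K}$, where $\mathcal K=\sum_k\beta_ka_k^\dagger a_k$ is a finite sum with $\beta_k>0$, and put $n_k=(e^{\beta_k}-1)^{-1}$. Let $Q$ be bounded and self-adjoint, with bounded commutators $Z_k=[a_k,Q]$. Then for every state $\rho$, the relative entropy satisfies*

$$
\big(\langle Q\rangle_\rho-\langle Q\rangle_{\rho'}\big)^2\le2\nu\,S(\rho\|\rho'),\qquad
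\nu=\Big\|\sum_k\big[(n_k+1)Z_k^\dagger Z_k+n_kZ_kZ_k^\dagger\big]\Big\| . \tag{3.2}
$$

*Proof.* For $\lambda>0$ put $\rho_\lambda\propto e^{-\mathcal K+\lambda Q}$ and $\Phi(\lambda)=\ln(\operatorname{Tr}e^{-\mathcal K+\lambda Q}/\operatorname{Tr}e^{-\mathcal K})$. The Gibbs variational principle states

$$
S(\rho\|\rho')\ge\lambda\langle Q\rangle_\rho-\Phi(\lambda), \tag{3.3}
$$

with equality at $\rho=\rho_\lambda$.

Mix $\rho_\lambda$ with $\rho'$ at transmissivity $e^{-s}$. The mean of $\mathcal K$ mixes linearly, so the quoted inequality bounds the relative entropy of the output by $e^{-s}S(\rho_\lambda\|\rho')$. Apply (3.3) to the output and differentiate at $s=0$. This is allowed because $\langle\mathcal K^2\rangle_{\rho_\lambda}<\infty$. The mixing is generated by the Lindblad operators $\sqrt{n_k+1}\,a_k$ and $\sqrt{n_k}\,a_k^\dagger$, so

$$
\lambda\Phi'-\Phi=S(\rho_\lambda\|\rho')\le\lambda\sum_k\operatorname{Re}\big\langle(n_k+1)Z_k^\dagger a_k-n_ka_kZ_k^\dagger\big\rangle_{\rho_\lambda}. \tag{3.4}
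$$

Use an eigenbasis of $\mathcal K-\lambda Q$, with eigenvalues $E_i$ and probabilities $P_i$, and suppress $k$. The identity $[\mathcal K-\lambda Q,a]=-\beta a+\lambda Z$ gives $(E_i-E_l+\beta)a_{il}=\lambda Z_{il}$. Each summand in (3.4) therefore equals

$$
\lambda\sum_{i,l}|Z_{il}|^2\,\frac{(n+1)P_l-nP_i}{\ln[(n+1)P_l]-\ln[nP_i]} ,
$$

with the quotient defined by continuity when its arguments coincide.

The logarithmic mean is at most the arithmetic mean. Hence $\lambda\Phi'-\Phi\le\lambda^2\nu/2$, which integrates to $\Phi\le\lambda\langle Q\rangle_{\rho'}+\lambda^2\nu/2$. Insert this in (3.3), optimize over $\lambda$, and repeat with $-Q$. ∎

### C. Incoming and outgoing fields

Fix $N$ and a time $\tau$. Temporarily replace each bath by finitely many modes, using Riemann sums for (2.2). Then $\chi$ and $w_T$ converge boundedly and locally uniformly in time. For a fine enough discretization, (2.6) and Lemma 1 hold on $[0,\tau]$, with slightly larger constants that do not depend on $N$ or $\tau$. Finite-time expectations converge by the argument of Sec. II B. We will remove the discretization first and then let $\tau\to\infty$.

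**The two states.** Let $\mathcal K=\sum_x[H_x/T_x+(p_x^2+q_x^2)/2]$. In the Heisenberg picture, compare the initial state $\rho\propto e^{-\mathcal K(0)}$ with $\rho'\propto e^{-\mathcal K(\tau)}$. The standard entropy balance [18] and the remark after (2.9) give

$$
\frac1\tau S(\rho\|\rho')=\frac1\tau\langle\mathcal K(\tau)-\mathcal K(0)\rangle_\rho\longrightarrow\Pi . \tag{3.5}
$$

As in input-output theory [19], let $\zeta_x(t)$ be the free field whose modes agree with those of the interacting field at time $\tau$. Solving the mode equations gives, for all real $t$,

$$
\zeta_x(t)=\xi_x(t)+\int_0^\tau ds\,\chi(t-s)q_x(s). \tag{3.6}
$$

The $\xi_x$ are independent thermal fields in $\rho$, and the $\zeta_x$ are independent thermal fields in $\rho'$. Since $\chi$ is odd, $q(\tau-t)$ solves (2.3) with noise $\zeta(\tau-t)$ and initial data $q(\tau),-p(\tau)$. Lemma 1 therefore also bounds derivatives with respect to $\zeta$ at fixed $q(\tau),p(\tau)$.

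**A correlation that does not vanish.** Introduce the bounded operators

$$
A^{\rm in}_x(t)=\epsilon^{-1}\sin\big(\epsilon\,\xi_x(t)\big),\qquad A^{\rm out}_x(t)=\epsilon^{-1}\sin\big(\epsilon\,\zeta_{x+1}(t)\big).
$$

At times far from both $0$ and $\tau$, their correlations in $\rho$ approach those of the NESS, where $\zeta=\xi+\chi*q$.

Weyl operators implement c-number shifts of the noise, so $i[A,\xi_x(0)]=\int ds\,\chi(s)D_{(x,s)}A$. In the NESS this gives

$$
i\langle[\zeta_{x+1}(s),\xi_x(0)]\rangle=(\chi*\chi*R_x)(s).
$$

The transform $\widetilde\chi=2iI$ vanishes only at zero, so there is an admissible $\psi$ with $\chi*\chi*\psi=\psi_1$.

Moreover, $\zeta$ is a Gaussian field plus a bounded operator, and their commutator is bounded by Lemma 1. Its fourth moment is thus uniformly bounded. Since $|\epsilon^{-1}\sin\epsilon z-z|\le\epsilon z^2$, we can use (3.1) to fix $\epsilon$, independently of $x$, $N$ and the profile, so that in the NESS

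$$
\int ds\,\psi(s)\,i\langle[A^{\rm out}_x(s),A^{\rm in}_x(0)]\rangle\ge1 . \tag{3.7}
$$

**The test operator.** For admissible $h$, define the real function $h^T$ by $\widetilde{h^T}=i\coth(\omega/2T)\widetilde h$. Suppose $A(s)$ is a freely evolving observable of a bath that is thermal at $T$ and uncorrelated with everything else. For any bounded $A'$, the KMS condition reads

$$
\int ds\,h(s)\langle\{A(s),A'\}\rangle=\int ds\,h^T(s)\,i\langle[A(s),A']\rangle . \tag{3.8}
$$

Choose $h_x$ by

$$
\widetilde h_x=-i\,\widetilde\psi\,\frac{g_x}{F_{x+1}-F_x},\qquad\text{so that}\qquad h_x^{T_{x+1}}-h_x^{T_x}=g_x\psi . \tag{3.9}
$$

The divided difference $(F_{x+1}-F_x)/g_x$ is smooth and bounded away from zero on the support of $\widetilde\psi$, including at $g_x=0$. Hence $h_x$ and $h_x^{T_{x+1}}$ decay rapidly, with uniform bounds. Define

$$
\begin{aligned}
Q_x(t)&=\int ds\,\Big(h_x^{T_{x+1}}(s)\,i[A_x^{\rm out}(t+s),A_x^{\rm in}(t)]-h_x(s)\{A_x^{\rm out}(t+s),A_x^{\rm in}(t)\}\Big),\\
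Q&=\sum_xg_x\int_0^\tau dt\,Q_x(t).
\end{aligned}
$$

Applying (3.8) to $A^{\rm out}_x$ gives $\langle Q\rangle_{\rho'}=0$ exactly.

In the NESS, (3.8) applies instead to $A_x^{\rm in}$, at temperature $T_x$. Stationarity moves the time argument onto $A_x^{\rm out}$. The identity keeps its form, because the commutator and $\coth$ both change sign. By (3.9), the stationary mean of $Q_x$ is $g_x$ times the left side of (3.7). Since $Q_x(t)$ is uniformly bounded, times near $0$ and $\tau$ are negligible, and

$$
\lim_{\tau\to\infty}\frac1\tau\big(\langle Q\rangle_\rho-\langle Q\rangle_{\rho'}\big)\ge\|g\|^2 . \tag{3.10}
$$

**The constant $\nu$.** Express $Q$ through the variables at time $\tau$, solving (3.6) for $\xi$. The map $z\mapsto\epsilon^{-1}\sin\epsilon z$ has operator Lipschitz constant one. The time-reversed Lemma 1 and the decay of $\chi$ and of the filters then bound $Q'_y(s)=\delta Q/\delta\zeta_y(s)$:

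$$
\|Q_y'(s)\|\le\ell_y(s)=\frac{C\sum_xe^{-\alpha|x-y|}|g_x|}{\big(1+\operatorname{dist}(s,[0,\tau])\big)^2}.
$$

Write $\zeta_y(s)=\sum_k\lambda_k(a_ke^{-i\omega_k(s-\tau)}+{\rm h.c.})$. Then $Z_k=\lambda_k\int ds\,e^{i\omega_k(s-\tau)}Q_y'(s)$, and the modes of bath $y$ contribute to the sum in (3.2) exactly

$$
\int ds\,ds'\;w_{T_y}(s-s')\,Q'_y(s)Q'_y(s').
$$

By dominated convergence, the norm of this operator is at most $\|w_{T_y}\|_1\|\ell_y\|_2^2$ in the continuum limit.

It remains to count the modes of the chain. By the same contraction estimate, the derivatives of $q(s)$ with respect to $q(\tau)$ and $p(\tau)$ decay exponentially in $\tau-s$. These modes therefore contribute an amount bounded in $\tau$. Summing over $y$ gives

$$
\limsup_{\tau\to\infty}\nu/\tau\le C\|g\|^2 . \tag{3.11}
$$

Inserting (3.5), (3.10) and (3.11) in Lemma 3 yields $\|g\|^4\le2C\|g\|^2\Pi$, that is,

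$$
\Pi\ge c\|g\|^2 . \tag{3.12}
$$

### D. The remaining bounds

By (3.12), every constant profile minimizes $\Pi$. Differentiating (2.9) there shows that $j=0$ on constant profiles, as we already know for $b$. Comparing a given profile with the constant profile $T_x$, Lemma 2 gives

$$
|j_x|+e^{a|x-y|}\|b_{xy}\|_{L^2}\le C\sum_ze^{-a|z-x|}|g_z| .
$$

Hence $\|j\|,\|b\|\le C\|g\|$. Also $c\|g\|^2\le\Pi\le C\|j\|\|g\|$, which supplies the lower bound on $\|j\|$ and the upper bound on $\Pi$.

Finally, $\widetilde G_H$ and $\operatorname{Im}\widetilde G_R$ are Hermitian, so

$$
B_{xy}-B_{yx}^*=(F_y-F_x)\big(\operatorname{Im}\widetilde G_R\big)_{xy}. \tag{3.13}
$$

Take $y=x+1$. On the support of $\widetilde\psi_1$ we have $|F_{x+1}-F_x|\ge c|g_x|$, and $B$ is comparable to $b$. The second inequality in (3.1) bounds the $L^2$ norm of $(\operatorname{Im}\widetilde G_R)_{x,x+1}$ on that support from below. Therefore $\|b\|\ge c\|g\|$, and Theorem 1 is proved. ∎

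## IV. Closed FDR and Fourier's law

### A. The current determines the bias

Define two quantities on the infinite chain at constant temperature $T$:

$$
\kappa(T)=-\sum_zz\,\partial_zj_0,\qquad
\mathcal B_r(\omega;T)=-\frac1{\kappa(T)}\sum_zz\,\partial_zb_{0r}(\omega). \tag{4.1}
$$

By Lemma 2 the sums converge and are smooth in $T$. By (2.12) they are determined by equilibrium correlation and response functions.

**Theorem 2.** *The conductivity $\kappa(T)$ is strictly positive for every $T>0$. For every profile in the window and $1\le x<N$, uniformly in $\omega$,*

$$
j_x=-\kappa(T_x)g_x+O(\Delta_x),\qquad
b_{xy}(\omega)=j_x\,\mathcal B_{y-x}(\omega;T_x)+O\big(\Delta_xe^{-a|y-x|}\big), \tag{4.2}
$$

*where*

$$
\Delta_x=\sum_ze^{-a|z-x|}\big(g_z^2+|g_z-g_x|\big)+e^{-ad_x}|g_x| .
$$

*Proof.* Let $\mathbf T$ denote the profile. Integrate the derivative of $j_x$ along the segment from the constant profile $T_x$ to $\mathbf T$, and write each $T_y-T_x$ as a sum of gradients. This gives an exact representation

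$$
j=-K(\mathbf T)g,\qquad |K_{xz}|\le Ce^{-a|x-z|},\qquad|\partial_yK_{xz}|\le Ce^{-a(|x-z|+|x-y|)} . \tag{4.3}
$$

Write $K_T$ for this matrix at the constant profile $T$. Expanding (3.12) to second order around that profile, and using the boundary estimate of Lemma 2, we find

$$
g\cdot K_Tg\ge c\|g\|^2\ \text{ for all }g,\qquad\sum_z(K_T)_{xz}=\kappa(T)+O(e^{-ad_x}). \tag{4.4}
$$

Taking $g$ to be the vector $\mathbf 1$ of ones and letting $N\to\infty$ shows that $\kappa\ge c$.

Now expand $j_x$ and $b_{xy}$ around the constant profile $T_x$, where both vanish. By Lemma 2 the quadratic remainder is controlled by the terms $g_z^2$ in $\Delta_x$. In the linear term, replacing $T_z-T_x$ by $(z-x)g_x$ costs the terms $|g_z-g_x|$. Passing to the infinite chain costs $e^{-ad_x}|g_x|$. For $b_{xy}$ every error carries the factor $e^{-a|y-x|}$. Eliminating $g_x$ between the two expansions gives (4.2). ∎

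Reflection symmetry gives $\mathcal B_{-r}=-\mathcal B_r$, so $\mathcal B_0=0$. Applying $\sum_zz\,\partial_z$ to (3.13) then fixes the real part of the kernel:

$$
\operatorname{Re}\mathcal B_r(\omega;T)=-\frac{r\,\omega}{2\kappa(T)T^2\sinh(\omega/T)}\big(\operatorname{Im}\widetilde G_R\big)_{0r}(\omega). \tag{4.5}
$$

By (3.1) this is not identically zero for $r=1$. Thus the spectrum of a single oscillator obeys the equilibrium FDR to first order in the gradient, while the cross-spectrum of two neighbors measures the current.

### B. Self-consistent baths

Fix $T_1=T_L$ and $T_N=T_R$. A profile is *self-consistent* if the interior baths supply no net heat, that is, if $j_x=J$ is independent of $x$.

**Theorem 3.** *Let $T_L,T_R>0$, and take any window containing them in its interior. For all sufficiently large $N$ there is exactly one self-consistent profile in the window. It satisfies*

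$$
J=\frac1N\int_{T_R}^{T_L}\kappa(T)\,dT+O(N^{-2}),\qquad
\int_{T_x}^{T_L}\kappa\,dT=\frac xN\int_{T_R}^{T_L}\kappa\,dT+O(N^{-1}). \tag{4.6}
$$

*Moreover, for $x<N$ and uniformly in $\omega$,*

$$
\begin{aligned}
\tanh\frac{\omega}{2T_x}\,\widetilde G_{H,xy}(\omega)={}&\big(\operatorname{Im}\widetilde G_R\big)_{xy}(\omega)+J\,\mathcal B_{y-x}(\omega;T_x)\\
&+O\Big(\big(N^{-2}+N^{-1}e^{-ad_x}\big)e^{-a|y-x|}\Big).
\end{aligned}\tag{4.7}
$$

*Proof.* **Every solution varies slowly.** For a self-consistent profile, Theorem 1 gives

$$
c\|g\|^2\le\Pi=J(T_R^{-1}-T_L^{-1}),\qquad\sqrt{N-1}\,|J|=\|j\|\le C\|g\| .
$$

Hence $\|g\|\le CN^{-1/2}$ and $|J|\le C/N$.

**Inverting $K$.** By (4.4), $\|K_T^{-1}\|\le C$. Conjugating $K_T$ by the weight $e^{a'|x-x_0|}$ changes it by $O(a')$ in norm. For small $a'$ the conjugated matrix thus has a bounded inverse, so the entries of $K_T^{-1}$ decay exponentially. This is the Combes–Thomas argument [20].

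For a general profile put $U_{xz}=(K_{T_x}^{-1})_{xz}$. From (4.3),

$$
|K_{zy}(\mathbf T)-(K_{T_x})_{zy}|\le C\|g\|_\infty(1+|z-x|)e^{-a|z-y|}.
$$

Consequently $UK(\mathbf T)=1+O(\|g\|_\infty)$ in the submultiplicative norm $\sup_x\sum_ze^{a|x-z|}|A_{xz}|$, with a smaller $a$. For small $\|g\|_\infty$, a Neumann series shows that $K(\mathbf T)^{-1}=U+O(\|g\|_\infty)$ in this norm. Together with (4.4), this gives

$$
u_x(\mathbf T)\equiv\big(K(\mathbf T)^{-1}\mathbf 1\big)_x=\frac1{\kappa(T_x)}+O\big(\|g\|_\infty+e^{-ad_x}\big). \tag{4.8}
$$

In particular $|u_x|\le C$, and $u_x\ge c$ except on a bounded number of bonds. For large $N$, self-consistency is the equation $g=-Ju(\mathbf T)$.

**Existence.** Consider the compact convex set of profiles in the window that have the given end values and $\|g\|_\infty\le N^{-1/2}$. Map $\mathbf T$ to the profile that starts at $T_L$ and has gradient $-Ju(\mathbf T)$, where $J=(T_L-T_R)/\sum_xu_x$.

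Since $\sum_xu_x\ge cN$, the new gradient is $O(1/N)$. It has one sign except on boundedly many bonds, so the new profile stays within $O(1/N)$ of the interval between $T_L$ and $T_R$. For large $N$ this continuous map preserves the set, and Brouwer's theorem gives a solution.

**Uniqueness.** Let $\mathbf T,\mathbf T'$ be two solutions, with currents $J,J'$. Put $f=\mathbf T-\mathbf T'$, $m=\max_x|f_x|$ and $\delta=J-J'$. We have

$$
u(\mathbf T)-u(\mathbf T')=-K(\mathbf T)^{-1}\big[K(\mathbf T)-K(\mathbf T')\big]u(\mathbf T').
$$

Using (4.3) and $|J'|\le C/N$, we obtain

$$
f_{x+1}-f_x=-\delta\,u_x(\mathbf T)+\frac1N\sum_yE_{xy}f_y,\qquad|E_{xy}|\le Ce^{-a|x-y|}.
$$

The increments of $f$ are therefore $O(|\delta|+m/N)$. Replacing $f_y$ by $f_x$ in the sum, and writing $e_x=\sum_yE_{xy}$, gives

$$
f_{x+1}=(1+e_x/N)f_x-\delta\,u_x+O\big(|\delta|/N+m/N^2\big).
$$

All products of consecutive factors $1+e_x/N$ lie between $c$ and $C$. Solve this recursion from $f_1=0$. The condition $f_N=0$ forces $cN|\delta|\le C(|\delta|+m/N)$, so $|\delta|\le Cm/N^2$. The recursion then gives $m\le Cm/N$. Hence $m=0$ for large $N$.

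**Asymptotics.** From $g=-Ju$ we have $\|g\|_\infty\le C/N$. Equation (4.8) now yields

$$
\int_{T_x}^{T_{x+1}}\kappa\,dT=-J+O\big(N^{-2}+N^{-1}e^{-ad_x}\big),
$$

and summing over bonds gives (4.6). Equation (4.8) also gives

$$
|g_z-g_x|\le C(1+|z-x|)N^{-2}+CN^{-1}\big(e^{-ad_x}+e^{-ad_z}\big).
$$

Thus $\Delta_x=O(N^{-2}+N^{-1}e^{-ad_x})$, and (4.7) follows from Theorem 2. ∎

## V. Conclusion

For two harmonic oscillators, the heat current can be computed from the bias in the FDR [1]. For the anharmonic chain we have proved two statements in the opposite direction. For any temperature profile, the currents fix the size of the bias up to constants independent of the length. For a slowly varying profile, the local current fixes the bias at each frequency, up to second order in gradients. Self-consistent baths produce such a profile for any two positive end temperatures, and the heat flow then obeys Fourier's law.

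These results rest on the bound (3.12). It comes from comparing the FDRs of the incoming and outgoing fields, and does not require the conductivity to be close to its harmonic value. For this reason the single condition (2.5) suffices at every positive temperature.

The proofs require a bounded smooth anharmonicity satisfying (2.5) and a finite cutoff, so quartic potentials are not covered. The constants are not uniform as $T\to0$, and uniqueness is established only within a fixed, though arbitrary, window. The baths at the interior sites are essential: Fourier's law for a chain that touches baths only at its ends is not addressed here.
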